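\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation_remark}{Notation remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\normH}[2]{\norm{#2}_{\dot{H}_{#1}}}
\newcommand{\FO}[3]{{}_1F_1\biggl[\genfrac{}{}{0pt}{}{#1}{#2}\biggm|#3\biggr]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hd}{\mathcal{H}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\Tr}{Tr}
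\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the central limit theorem for the determinantal point process with the confluent hypergeometric kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gorbunov's estimate for the Laplace transform of additive functionals of the confluent hypergeometric point process, and hence of his bound on the Kolmogorov--Smirnov distance to the Gaussian law. The hypotheses are unchanged and the estimate is slightly sharper. The kernel is never diagonalized: the two operator bounds that we need are reduced to the symbols $1/(x-\bar w)$, for which the operators have rank at most two.
\end{abstract}

\section{Introduction}

Let $s\in\mathbb{C}$, $\Re s>-1/2$. The confluent hypergeometric kernel is
\begin{equation}\label{eq:kernel}
K^s(x,y)=\rho(x)\rho(y)\frac{Z_s(x)\overline{Z_s(y)}-e^{i(x-y)}\overline{Z_s(x)}Z_s(y)}{2\pi i(y-x)},\qquad x,y\in\R\setminus\{0\},
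\end{equation}
extended to the diagonal by continuity, where
\[
\rho(x)=\abs{x}^{\Re s}e^{-\frac{\pi}{2}\Im s\sign x},\qquad
Z_s(x)=\frac{\Gamma(1+s)}{\Gamma(1+2\Re s)}\FO{\bar s}{1+2\Re s}{ix}.
\]
It is the kernel of a locally trace class orthogonal projection in $L_2(\R)$ \cite[Corollary~1]{B_Palm}, and so it governs a determinantal point process $\P^s$ \cite{S_DPP}. This process was introduced by Borodin and Olshanski \cite{BOl}.

If $f$ is bounded and compactly supported, put $S_f(X)=\sum_{x\in X}f(x)$, where $X$ is the random configuration, and $\overline S_f=S_f-\E^sS_f$. For a general complex-valued $f\in L_2(\R)\cap L_\infty(\R)$, the regularized additive functional $\overline S_f$ is the limit in $L_2(\P^s)$ of the functionals of the truncations $f\I_{[-n,n]}$ (see Section~\ref{sect:fredholm}). We write
\[
\hat f(\lambda)=\frac1{2\pi}\int_\R e^{-i\lambda x}f(x)\,dx,\qquad
\normH{p}{f}^2=\int_\R\abs{\lambda}^{2p}\abs{\hat f(\lambda)}^2d\lambda,\qquad
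N(f)=\normH{3/4}{f}+\normH{2}{f}.
\]
The Sobolev space $H_2(\R)$ consists of those $f\in L_2(\R)$ for which $\normH{2}{f}<\infty$. Such functions have $\hat f\in L_1(\R)$.

\begin{theorem}\label{th:main}
There is a constant $C$, depending only on $s$, such that every $f\in H_2(\R)$ satisfies
\begin{equation}\label{eq:main}
\E^se^{\overline S_f}=\exp\left(\int_0^\infty\lambda\hat f(\lambda)\hat f(-\lambda)\,d\lambda\right)Q(f)
\end{equation}
with
\[
\abs{Q(f)-1}\le CL(f)e^{CL(f)},\qquad L(f)=N(f)\bigl(1+N(f)\bigr)e^{4\norm{\hat f}_{L_1}}.
\]
\end{theorem}

This is the main theorem of Gorbunov \cite[Theorem~1.1]{G_CLT}, who has the larger factor $e^{8\norm{\hat f}_{L_1}}$ in $L(f)$. Our purpose is to give a simpler proof. As in \cite[Corollary~1.2]{G_CLT}, the theorem bounds the distance from $F_R(x)=\P^s(\overline S_{f(\cdot/R)}\le x)$ to the standard normal distribution function $F_{\mathcal N}$.

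\begin{corollary}\label{cor:KS}
If $f\in H_2(\R)$ is real and $\int_0^\infty\lambda\abs{\hat f(\lambda)}^2d\lambda=1/2$, then
\[
\sup_{x\in\R}\abs{F_R(x)-F_{\mathcal N}(x)}\le\frac{C(s,f)}{\ln R},\qquad R>1.
\]
\end{corollary}

\subsection{A Fredholm determinant for $Q(f)$}

\begin{notation_remark}
A bounded function is identified with the operator of multiplication by it. The trace class and the Hilbert--Schmidt class are denoted by $\J_1$ and $\J_2$. For an orthogonal projection $\Pi$, the symbol $\det_\Pi$ means the Fredholm determinant in the space $\Ran\Pi$. Constants implied by $\lesssim$ depend only on $s$.
\end{notation_remark}

Let $\Hd=\{F\in L_2(\R):\supp\hat F\subset[0,\infty)\}$ be the Hardy space, $P$ the orthogonal projection onto it, and $P^\perp=I-P$. For $f\in H_2(\R)$ we write $f=f_++f_-$ with $f_+\in\Hd$ and $f_-\in\Hd^\perp$. With the principal branch of the power, the function $u(x)=(-ix)^{\bar s}/\rho(x)$ has modulus one on $\R\setminus\{0\}$. Set
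\[
K=uK^s\bar u,\qquad M=P-K.
\]
The projection $K$ defines the same process $\P^s$. By Lemma~\ref{lem:hardy} below, $M$ is an orthogonal projection too.

\begin{theorem}\label{th:formula}
For $f\in H_2(\R)$ the number $Q(f)$ defined by \eqref{eq:main} equals
\[
Q(f)=\det\nolimits_M\left(e^{Mf_-M}\,Me^{-f_+}Pe^{-f_-}M\,e^{Mf_+M}\right).
\]
\end{theorem}

In our argument this identity replaces the formula of \cite[Theorem~1.3]{G_CLT}, which we neither use nor reprove.

\subsection{Related work}

\textbf{The sine process}

For $s=0$ the central limit theorem is due to Soshnikov \cite{S_CLT}, and Bufetov \cite{B_KS} estimated its rate. In this case $M$ projects onto the frequencies $[1,\infty)$, so that $Kf_+M=0$. Theorem~\ref{th:formula} then becomes the formula of Basor and Chen \cite{BC}, a continuous version of the Borodin--Okounkov--Geronimo--Case identity \cite{BOk,GC}. The algebra in Section~\ref{sect:formula}, which removes triangular factors and applies Jacobi's identity, comes from the proofs of that identity by Basor and Widom \cite{BW} and B\"ottcher \cite{Bo1}, and it is also used in \cite{G_CLT}. B\"ottcher \cite{Bo2} gave a version for model spaces, where again $Kf_+M=0$.

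\medskip
\noindent\textbf{The earlier proof for general $s$}

The only earlier proof of Theorem~\ref{th:main} known to us is that of \cite{G_CLT}. It is modelled on work on the Bessel kernel \cite{BE,G_Bessel} and rests on a unitary transform diagonalizing $K^s$, which is constructed in a separate paper \cite{G_Tr}. The transformed multiplication operator is compared in trace norm with a Wiener--Hopf operator. That comparison uses two-term asymptotics of ${}_1F_1$ and a cancellation found by integrating by parts. The determinant formula is obtained for decaying $f$ and then extended by continuity.

We need none of these steps. We make the operator $Pf_+P$ triangular by deleting its corner $Kf_+M$, and we bound this corner directly from \eqref{eq:kernel}. The only facts about $K^s$ taken from the literature are the projection property, which defines the process, and the leading asymptotics of ${}_1F_1$.

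\medskip
\noindent\textbf{Origins of the other tools}

Estimating a trace norm by expanding the symbol in Cauchy kernels is a classical device for Hankel operators; see Howland \cite{H} and Peller \cite[Chapter~6]{P}. The computations of Section~\ref{sect:hardy} are of a kind familiar from de Branges spaces \cite{dB}. The inclusion $\Ran K\subset\Hd$, which we check directly, is also a consequence of \cite{G_Tr}. Proposition~\ref{prop:det} is a variant of Bufetov's regularization of multiplicative functionals \cite{B_QS}.

\section{Outline of proof}

The starting point is the decomposition $\Hd=\Ran K\oplus\Ran M$. Put $\kappa=\max(0,-\Re s)<1/2$.

\begin{lemma}\label{lem:hardy}
The range of $K$ lies in $\Hd$, and $K(x,x)\lesssim1+\abs{x}^{-2\kappa}$.
\end{lemma}

The Laplace transform is a determinant on the first summand. Let $T_g$ be the operator $KgK$ on $\Ran K$.

\begin{proposition}\label{prop:det}
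If $f=g+h$ with $g,h\in L_2(\R)\cap L_\infty(\R)$, then
\[
\E^se^{\overline S_f}=\det\nolimits_K\left(e^{-T_g}T_{e^f}e^{-T_h}\right).
\]
\end{proposition}

We take $g=f_+$, $h=f_-$ and use Jacobi's identity to pass to the second summand. This produces the Gaussian factor and Theorem~\ref{th:formula}. The next lemma justifies the passage, and also shows that the resulting determinant is close to one.

\begin{lemma}\label{lem:key}
Every $g\in H_2(\R)$ satisfies
\[
\norm{Kg_+M}_{\J_1}+\norm{Mg_-K}_{\J_1}+\norm{MgP^\perp}_{\J_2}\lesssim N(g).
\]
\end{lemma}

\subsection{Structure of the paper}

Sections~\ref{sect:hardy} and~\ref{sect:fredholm} contain the proofs of Lemma~\ref{lem:hardy} and Proposition~\ref{prop:det}. Theorem~\ref{th:formula} is derived in Section~\ref{sect:formula}. Lemma~\ref{lem:key} is proved in Section~\ref{sect:key}, which depends only on Section~\ref{sect:hardy}. Theorem~\ref{th:main} and Corollary~\ref{cor:KS} follow in Sections~\ref{sect:rem} and~\ref{sect:cor}. The appendix collects standard facts on determinants.

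\section{The kernel and the Hardy space}\label{sect:hardy}

For $w=\xi+i\eta$ with $\eta>0$, let $r_w(x)=1/(x-\bar w)$. Then $r_w\in\Hd$ and $\norm{r_w}_{L_2}^2=\pi/\eta$. Elements of $\Hd$ extend holomorphically to the upper half-plane, elements of $\Hd^\perp$ extend to the lower one, and
\begin{equation}\label{eq:cauchy}
\int_\R FG\,dx=0,\qquad \int_\R F\,\overline{r_w}\,dx=2\pi iF(w),\qquad F,G\in\Hd.
\end{equation}

Consider the following functions, which are holomorphic off the ray $-i[0,\infty)$:
\begin{align*}
a(z)&=(-iz)^{\bar s}Z_s(z),\\
b(z)&=(-iz)^{\bar s}e^{iz}\overline{Z_s(\bar z)}=(-iz)^{\bar s}\frac{\Gamma(1+\bar s)}{\Gamma(1+2\Re s)}\FO{1+\bar s}{1+2\Re s}{iz}.
\end{align*}
The last equality is Kummer's transformation. On the real line we have
\begin{equation}\label{eq:ab}
K(x,y)=\frac{a(x)\overline{a(y)}-b(x)\overline{b(y)}}{2\pi i(y-x)},\qquad b=v\bar a,\qquad v(x)=e^{ix}u(x)^2,\quad\abs{v}=1.
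\end{equation}
For fixed $\alpha\in\mathbb{C}$ and $\gamma>0$, the expansion \cite[13.5.1]{AS} gives, uniformly in $\Im z\ge0$, $\abs z\ge1$,
\begin{equation}\label{eq:asymp}
\frac1{\Gamma(\gamma)}\FO{\alpha}{\gamma}{iz}=\frac{(-iz)^{-\alpha}}{\Gamma(\gamma-\alpha)}+O\left(\abs z^{-\Re\alpha-1}+e^{-\Im z}\abs z^{\Re\alpha-\gamma}\right).
\end{equation}
In this region, therefore,
\begin{equation}\label{eq:ab_bounds}
\abs{a(z)-1}\lesssim\abs z^{-1},\qquad\abs{b(z)}\lesssim\abs z^{-1}+e^{-\Im z}.
\end{equation}
For $\abs z\le1$ both functions are $O(\abs z^{-\kappa})$. In particular, $a-1\in L_2(\R)$.

\begin{proof}[Proof of Lemma~\ref{lem:hardy}]
Fix a real $y\ne0$. Formula \eqref{eq:ab} continues $K(\cdot,y)$ holomorphically to the upper half-plane. There is no pole at $y$, since $\abs{a(y)}=\abs{b(y)}$. The bounds above give
\[
\abs{K(z,y)}\le C_y\min(\abs z^{-\kappa},\abs z^{-1}),\qquad \Im z\ge0.
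\]
Thus the $L_2$ norms on horizontal lines are bounded, and $K(\cdot,y)\in\Hd$ by the Paley--Wiener theorem. As $(KF)(y)=\int F(x)\overline{K(x,y)}\,dx$, the projection $K$ vanishes on $\Hd^\perp$. This is the first claim.

By L'H\^opital's rule, $2\pi K(x,x)\le\rho(x)^2(\abs{Z_s(x)}^2+2\abs{Z_s(x)Z_s'(x)})$. This is $O(\abs x^{-2\kappa})$ for $\abs x\le1$. For $\abs x\ge1$ it is bounded by virtue of \eqref{eq:asymp}, since $Z_s'$ is a constant multiple of the function in \eqref{eq:asymp} with $\alpha=1+\bar s$, $\gamma=2+2\Re s$.
\end{proof}

\begin{lemma}\label{lem:cauchy}
For $w=\xi+i\eta$, $\eta>0$, we have $K(vr_w)=0$ and $\norm{M(r_w)}_{L_2}\lesssim1/\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:ab}, the expression
\[
K(x,y)v(y)=\frac{a(x)b(y)-b(x)a(y)}{2\pi i(y-x)}
\]
is symmetric in $x$ and $y$. Hence $K(vr_w)(x)=v(x)\int K(y,x)r_w(y)\,dy$, and this is zero by the first identity in \eqref{eq:cauchy}.

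The second identity in \eqref{eq:cauchy} gives
\[
K(r_w)(y)=\overline{2\pi iK(w,y)}=\left(\overline{a(w)}a(y)-\overline{b(w)}b(y)\right)r_w(y).
\]
The functions $ar_w$ and $br_w$ belong to $\Hd$ for the same reason as $K(\cdot,y)$. Applying the same identity to them, we find $\langle K(r_w),r_w\rangle=\frac\pi\eta(\abs{a(w)}^2-\abs{b(w)}^2)$. Consequently,
\[
\norm{M(r_w)}_{L_2}^2=\frac\pi\eta\left(1-\abs{a(w)}^2+\abs{b(w)}^2\right).
\]
For $\eta\ge1$ this is $O(\eta^{-2})$ by \eqref{eq:ab_bounds}. For $\eta\le1$ it is at most $\norm{r_w}_{L_2}^2\le\pi\eta^{-2}$.
\end{proof}

\section{The Laplace transform as a Fredholm determinant}\label{sect:fredholm}

Let $d\mu=K(x,x)\,dx$. By Lemma~\ref{lem:hardy}, $L_2(\R)\cap L_\infty(\R)\subset L_2(\mu)$. Since $K$ is a projection, $\norm{fK}_{\J_2}=\norm f_{L_2(\mu)}$ for bounded $f$, and hence
\begin{equation}\label{eq:T_norms}
\norm{T_f}_{\J_2}\le\norm f_{L_2(\mu)},\qquad\norm{T_f}_{\J_1}\le\norm f_{L_1(\mu)}.
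\end{equation}
For bounded $f$ with compact support, the standard formulae for a determinantal process \cite{S_DPP} read
\begin{gather*}
\E^se^{S_f}=\det\bigl(I+(e^f-1)K\I_{\supp f}\bigr)=\det\nolimits_KT_{e^f},\\
\E^sS_f=\Tr T_f,\qquad \E^s\abs{\overline S_f}^2=\norm f_{L_2(\mu)}^2-\norm{T_f}_{\J_2}^2.
\end{gather*}
The last one shows that the limit defining $\overline S_f$ exists for every $f\in L_2(\R)\cap L_\infty(\R)$.

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $f_n,g_n,h_n$ be the products of $f,g,h$ with $\I_{[-n,n]}$. For these functions the claim follows from the formulae above and $\det e^D=e^{\Tr D}$. Write
\[
e^{-T_{g_n}}T_{e^{f_n}}e^{-T_{h_n}}=(I-T_{g_n}+D_n')(I+T_{g_n}+T_{h_n}+D_n)(I-T_{h_n}+D_n'').
\]
By \eqref{eq:T_norms}, $T_{g_n}\to T_g$ and $T_{h_n}\to T_h$ in $\J_2$. The operators $D_n'$ and $D_n''$ are exponential series in $-T_{g_n}$ and $-T_{h_n}$ starting from the quadratic term, so they converge in $\J_1$. So does $D_n=T_{e^{f_n}-1-f_n}$, because $e^f-1-f\in L_1(\mu)$. When the product is expanded, the linear terms cancel and every other term except $I$ converges in $\J_1$. Thus $\E^s\exp\overline S_{f_n}$ tends to the determinant in the statement.

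The same argument, applied to $2\Re g$ and $2\Re h$, shows that the variables $\exp\overline S_{f_n}$ are bounded in $L_2(\P^s)$. They converge in probability to $\exp\overline S_f$, so their expectations tend to $\E^s\exp\overline S_f$.
\end{proof}

\section{Derivation of the formula for $Q(f)$}\label{sect:formula}

We now work in $\Hd$, where $K+M=I$. Let $W_g$ be the operator $PgP$ on $\Hd$. Given $f\in H_2(\R)$, put $A=W_{f_+}$ and $B=W_{f_-}$. Multiplication by $f_+$ preserves $\Hd$, and multiplication by $f_-$ preserves $\Hd^\perp$. Hence $W_gA=W_{gf_+}$ and $BW_g=W_{f_-g}$ for bounded $g$, and therefore
\begin{equation}\label{eq:WH}
e^{\beta B}e^{\alpha A}=W_{\exp(\alpha f_++\beta f_-)}\quad(\alpha,\beta\in\R),\qquad[B,A]=Pf_+P^\perp f_-P.
\end{equation}
After the Fourier transform, $Pf_+P^\perp$ and $P^\perp f_-P$ have the square integrable kernels $\hat f(\lambda+\nu)$ and $\hat f(-\lambda-\nu)$, where $\lambda,\nu>0$. So $[B,A]\in\J_1$, and its trace is
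\[
\sigma=\int_0^\infty\lambda\hat f(\lambda)\hat f(-\lambda)\,d\lambda.
\]

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Delete one corner from each of $A$ and $B$, and set
\[
\tilde A=A-KAM,\qquad\tilde B=B-MBK,\qquad V=e^{-\tilde A}e^Be^Ae^{-\tilde B}.
\]
The deleted corners are trace class by Lemma~\ref{lem:key}. Their traces vanish because $KM=MK=0$.

We have $V=(e^{-\tilde A}e^{A_1})(e^Be^{-\tilde B})$, where
\[
A_1=e^BAe^{-B}=A+\int_0^1e^{tB}[B,A]e^{-tB}dt.
\]
The operators $A_1-\tilde A$ and $B-\tilde B$ are trace class, with traces $\sigma$ and $0$. By Lemma~\ref{lem:exp}, $V-I\in\J_1$ and $\det V=e^\sigma$.

The operators $VK+M$ and $K+V^{-1}M$ are block triangular. Taking determinants in $VK+M=V(K+V^{-1}M)$, we obtain Jacobi's identity
\[
\det\nolimits_K(KVK)=e^\sigma\det\nolimits_M(MV^{-1}M).
\]
Since $K\tilde A=KAK$, $\tilde BK=KBK$ and $e^Be^A=W_{e^f}$, we have $KVK=e^{-T_{f_+}}T_{e^f}e^{-T_{f_-}}$ on $\Ran K$. By Proposition~\ref{prop:det}, the left-hand side is $\E^se^{\overline S_f}$. Hence
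\begin{equation}\label{eq:Q}
Q(f)=\det\nolimits_M(MV^{-1}M),\qquad V^{-1}=e^{\tilde B}e^{-A}e^{-B}e^{\tilde A}.
\end{equation}
This is the required formula, because $M\tilde B=Mf_-M$, $\tilde AM=Mf_+M$ and $e^{-A}e^{-B}=Pe^{-f_+}Pe^{-f_-}P$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sect:key}

We have $Mg_-P^\perp=0$ and $(Mg_-K)^*=K(\bar g)_+M$. Also $N(g_+)\le N(g)=N(\bar g)$. It is therefore enough to bound $\norm{KgM}_{\J_1}$ and $\norm{MgP^\perp}_{\J_2}$ for $g\in H_2(\R)\cap\Hd$. For $h\in\Hd$ and $\eta>0$, write $h_\eta(x)=h(x+i\eta)$. We first treat symbols of this form, and then express $g$ as an integral of them.

\subsection{Superpositions of Cauchy kernels}

\begin{lemma}\label{lem:layer}
For $h\in\Hd\cap L_\infty(\R)$ and $\eta>0$,
\[
\norm{Kh_\eta M}_{\J_1}+\norm{Mh_\eta P^\perp}_{\J_2}\lesssim\frac{\norm h_{L_2}+\norm h_{L_\infty}}\eta.
\]
\end{lemma}

\begin{proof}
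Throughout the proof $w=\xi+i\eta$ and $r=r_w$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:layer}
h_\eta(x)=\frac i{2\pi}\int_\R h(\xi)r_w(x)\,d\xi.
\end{equation}
By the Cauchy--Schwarz inequality the integral converges uniformly in $x$, so \eqref{eq:layer} also holds for the multiplication operators.

\medskip
\noindent\textbf{The trace norm.}
Since $r(y)-r(x)=(x-y)r(x)r(y)$, the commutator $[K,r]$ has the kernel
\[
\frac i{2\pi}r(x)\left(a(x)\overline{a(y)}-b(x)\overline{b(y)}\right)r(y).
\]
Let $F\in\Ran M$. Then $KF=0$, so $K(rF)=K[K,r]F$. Moreover, $\int rF\,dy=0$ by \eqref{eq:cauchy}, and $K(vr)=0$ by Lemma~\ref{lem:cauchy}. These two facts allow us to subtract $1$ from $\bar a$ and $v$ from $b$:
\[
K(rF)=\frac i{2\pi}\left(K(ar)\int_\R(\bar a-1)rF\,dy-K\bigl((b-v)r\bigr)\int_\R\bar brF\,dy\right).
\]
Thus $KrM$ is a sum of two operators of rank at most one. Put $\delta(\xi)=\norm{(a-1)r_w}_{L_2}$. By \eqref{eq:ab}, $\abs b=\abs a$ and $\abs{b-v}=\abs{a-1}$ on $\R$, so
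\[
\norm{Kr_wM}_{\J_1}\le\frac1\pi\norm{ar_w}_{L_2}\delta(\xi)\lesssim\eta^{-1/2}\delta(\xi)+\delta(\xi)^2.
\]
Fubini's theorem gives $\norm\delta_{L_2}^2=\frac\pi\eta\norm{a-1}_{L_2}^2\lesssim1/\eta$. It now follows from \eqref{eq:layer} that
\[
\norm{Kh_\eta M}_{\J_1}\lesssim\eta^{-1/2}\norm h_{L_2}\norm\delta_{L_2}+\norm h_{L_\infty}\norm\delta_{L_2}^2\lesssim\frac{\norm h_{L_2}+\norm h_{L_\infty}}\eta.
\]

\medskip
\noindent\textbf{The Hilbert--Schmidt norm.}
Let $F\in\Hd^\perp$. Then $(F-F(\bar w))r_w\in\Hd^\perp$, so $M(r_wF)=F(\bar w)M(r_w)$. By \eqref{eq:layer},
\[
M(h_\eta F)=\frac i{2\pi}\int_\R M(r_w)\,h(\xi)F(\xi-i\eta)\,d\xi.
\]
The map $F\mapsto F(\cdot-i\eta)$ is a contraction of $\Hd^\perp$. Here it is followed by the integral operator whose kernel, in the variables $(x,\xi)$, is $\frac i{2\pi}M(r_w)(x)h(\xi)$. By Lemma~\ref{lem:cauchy},
\[
\norm{Mh_\eta P^\perp}_{\J_2}^2\le\int_\R\abs{h(\xi)}^2\norm{M(r_w)}_{L_2}^2d\xi\lesssim\eta^{-2}\norm h_{L_2}^2.\qedhere
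\]
\end{proof}

\subsection{Integration over $\eta$}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $g\in H_2(\R)\cap\Hd$. The Fourier transform of $g''_\eta$ is $-\lambda^2e^{-\eta\lambda}\hat g(\lambda)$. Since $4\lambda^2\int_0^\infty\eta e^{-2\eta\lambda}d\eta=1$ for $\lambda>0$, we have
\[
g=-4\int_0^\infty\eta\,g''_{2\eta}\,d\eta.
\]
The integral converges absolutely in $L_\infty(\R)$ because $\hat g\in L_1(\R)$. Lemma~\ref{lem:layer} with $h=g''_\eta$ yields
\[
\norm{KgM}_{\J_1}+\norm{MgP^\perp}_{\J_2}\lesssim\int_0^\infty\left(\norm{g''_\eta}_{L_2}+\norm{g''_\eta}_{L_\infty}\right)d\eta.
\]
By Plancherel's theorem, $\norm{g''_\eta}_{L_2}\lesssim\min(\normH2g,\eta^{-5/4}\normH{3/4}g)$, so the integral of the first term is $\lesssim N(g)$. For the second term, the Cauchy--Schwarz inequality on $[0,1]$ and on $[1,\infty)$ gives
\[
\int_0^\infty\norm{g''_\eta}_{L_\infty}d\eta\le\int_0^\infty\lambda\abs{\hat g(\lambda)}\,d\lambda\le\normH{3/4}g+\normH2g.\qedhere
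\]
\end{proof}

\section{Estimate of the remainder $Q(f)$}\label{sect:rem}

\begin{lemma}\label{lem:sobolev}
If $g\in H_2(\R)$, then $e^g-1\in H_2(\R)$ and $N(e^g-1)\le e^{2\norm{\hat g}_{L_1}}N(g)$.
\end{lemma}

\begin{proof}
Since $g$ is bounded, $e^g-1\in L_2(\R)$. Let $m=\norm{\hat g}_{L_1}$. The Fourier transform of $g^n$ is the $n$-fold convolution of $\hat g$, and $\abs{\lambda_1+\dots+\lambda_n}^p\le n\sum_j\abs{\lambda_j}^p$ for $p=3/4$ and $p=2$. Young's inequality therefore gives $N(g^n)\le n^2m^{n-1}N(g)$. Finally, $\sum_{n\ge1}n^2m^{n-1}/n!=(1+m)e^m\le e^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We keep the notation of Section~\ref{sect:formula}. Let $m=\norm{\hat f}_{L_1}$. Then $\norm A+\norm B\le m$, $\norm{\tilde A}\le2\norm A$ and $\norm{\tilde B}\le2\norm B$. Restoring the deleted corners in $V^{-1}$ gives the operator $U=e^Be^{-A}e^{-B}e^A$, and
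\[
V^{-1}-U=(e^{\tilde B}-e^B)e^{-A}e^{-B}e^{\tilde A}+e^Be^{-A}e^{-B}(e^{\tilde A}-e^A).
\]
Lemmata~\ref{lem:exp} and~\ref{lem:key} show that $\norm{V^{-1}-U}_{\J_1}\lesssim e^{3m}N(f)$.

Put $g=f_--f_+$, so that $\abs{\hat g}=\abs{\hat f}$. By \eqref{eq:WH},
\[
U=W_{e^g}W_{e^{-g}}=I-Pe^gP^\perp e^{-g}P.
\]
Since $MP^\perp=0$, Lemmata~\ref{lem:key} and~\ref{lem:sobolev} give
\[
\norm{MUM-M}_{\J_1}\le\norm{M(e^g-1)P^\perp}_{\J_2}\norm{M(e^{-\bar g}-1)P^\perp}_{\J_2}\lesssim e^{4m}N(f)^2.
\]
Adding the two estimates, we get $\norm{MV^{-1}M-M}_{\J_1}\lesssim L(f)$. The theorem follows from \eqref{eq:Q} and \eqref{eq:det_bound}.
\end{proof}

\section{Proof of Corollary \ref{cor:KS}}\label{sect:cor}

This deduction is the one in \cite{G_CLT}. We may assume $R\ge2$, and here constants may depend on $f$. Let $f_R=f(\cdot/R)$. Dilation changes neither $m=\norm{\hat f}_{L_1}$ nor the integral in \eqref{eq:main}, while $N(f_R)\le R^{-1/4}N(f)$. The characteristic function of $\overline S_{f_R}$ is thus $e^{-t^2/2}Q(itf_R)$. The smoothing inequality \cite[Section~XVI.3]{F} states that, for every $\tau>0$,
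\[
\sup_x\abs{F_R(x)-F_{\mathcal N}(x)}\le\frac{24}{\pi\sqrt{2\pi}\,\tau}+\frac1\pi\int_{-\tau}^\tau e^{-t^2/2}\frac{\abs{Q(itf_R)-1}}{\abs t}\,dt.
\]
Take $\tau=(\ln R)/(32m)$. For $\abs t\le\tau$ we have $L(itf_R)\le C\abs t(1+\tau)R^{-1/8}$, which is bounded uniformly in $R$. By Theorem~\ref{th:main} the integral is $O((1+\tau)R^{-1/8})$. Both terms are therefore $O(1/\ln R)$.\qed

\appendix
\section{Trace class operators and determinants}

We use the following facts from \cite{Si}. A product of two Hilbert--Schmidt operators satisfies $\norm{D_1D_2}_{\J_1}\le\norm{D_1}_{\J_2}\norm{D_2}_{\J_2}$ and $\det(I+D_1D_2)=\det(I+D_2D_1)$. The determinant is multiplicative and continuous on $I+\J_1$. For a block triangular operator it is the product of the determinants of the diagonal blocks. Moreover,
\begin{equation}\label{eq:det_bound}
\abs{\det(I+D)-1}\le e^{\norm D_{\J_1}}-1\le\norm D_{\J_1}e^{\norm D_{\J_1}}.
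\end{equation}
The next lemma is also well known, in connection with the Helton--Howe--Pincus formula; see \cite{E}.

\begin{lemma}\label{lem:exp}
Let $D_1,D_2$ be bounded operators with $D_1-D_2\in\J_1$. Then
\[
\norm{e^{D_1}-e^{D_2}}_{\J_1}\le e^{\max(\norm{D_1},\norm{D_2})}\norm{D_1-D_2}_{\J_1},\qquad\det(e^{D_1}e^{-D_2})=e^{\Tr(D_1-D_2)}.
\]
\end{lemma}

\begin{proof}
The function $G(t)=e^{tD_1}e^{-tD_2}$ has the $\J_1$-continuous derivative $e^{tD_1}(D_1-D_2)e^{-tD_2}$. The inequality follows from $e^{D_1}-e^{D_2}=\int_0^1G'(t)e^{D_2}dt$. The identity holds because the logarithmic derivative of $\det G(t)$ is $\Tr(G'G^{-1})=\Tr(D_1-D_2)$.
\end{proof}

\end{document}
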